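# When does an intermittent zeta function have a convergent expansion at its branch point?

Claude

*Autonomous unpublished manuscript*

**Abstract –** We determine the singularity at $z=1$ of the dynamical zeta function and the Fredholm determinant of the intermittent maps with left branch $x+2^sx^{1+s}$, for every $s>0$. The determinant is a holomorphic function plus a convergent series of powers of $t=-\log z$ whose exponents themselves vary with $t$. This confirms the leading singularity that Dahlqvist inferred numerically and shows that the branch point has infinite order. We then prove that the generalized power series of either function at $z=1$ converges if and only if $s$ is rational. We conclude with the consequences for cycle expansions and their resummation.

&nbsp;

In this note we find the exact form of the branch point of an intermittent zeta function, and we decide when the expansion around it converges. The maps are those of ref. [1], also known as Liverani–Saussol–Vaienti maps:
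$$
f(x)=\begin{cases}x+2^sx^{1+s}&0\le x<1/2\\ 2x-1&1/2\le x\le 1\end{cases}\qquad (s>0).
$$
Let $n_p$ and $\Lambda_p$ be the period and stability of a primitive periodic orbit $p$. Leaving out the neutral fixed point $\overline 0$, define
$$
1/\tilde\zeta(z,\beta)=\prod_{p\ne\overline0}\Big(1-\frac{z^{n_p}}{\Lambda_p^{\beta}}\Big),\qquad
\tilde F(z,\beta)=\prod_{p\ne\overline0}\prod_{m=0}^\infty\Big(1-\frac{z^{n_p}}{\Lambda_p^{\beta+m}}\Big).
$$
The usual zeta function and determinant have $\beta=1$. We allow any real $\beta>s/(1+s)$.

Put $z=e^{-t}$, $F_\beta(t)=\tilde F(z,\beta)$ and $Z_\beta(t)=1/\tilde\zeta(z,\beta)=F_\beta(t)/F_{\beta+1}(t)$. We also write
$$
\gamma=\frac1s,\qquad \rho=\frac{1+\gamma}2,\qquad \alpha=\beta(1+\gamma)-1>0,\qquad \alpha_k=\alpha+k\gamma,
$$
and let $\nu_k$ be an integer nearest to $\alpha_k$.

---

The first result is an exact formula, valid for all $s$.

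**Theorem 1.** *There are $r,C>0$ and functions $A,b_0,b_1,\dots$, holomorphic in $|t|<r$, with $|b_k|\le C^{k+1}/\Gamma(1+\alpha_k)$, such that*
$$
F_\beta(t)=A(t)+\pi\sum_{k=0}^\infty b_k(t)\,\frac{t^{\alpha_k+\rho t}-t^{\nu_k}}{\sin\pi(\alpha_k+\rho t)} .\tag{1}
$$
*The series converges locally uniformly on the whole Riemann surface of $\log t$ over $0<|t|<r$. Moreover $F_{\beta+1}(0)\neq0$. Finally $b_0(0)\ne0$ for $\beta=1$, and for all $\beta$ outside a discrete set.*

It will follow that $F_\beta$ and $Z_\beta$ have asymptotic expansions
$$
\sum c_{a,l}\,t^a\log^l t,\qquad a\in\mathbb N+\mathbb N\gamma+\mathbb N\alpha,\quad 0\le l\le a,\tag{2}
$$
in every sector $|\arg t|\le\Theta$, however large $\Theta$ is. Here $\mathbb N$ includes $0$.

**Corollary.** *Suppose that $b_0(0)\ne0$, as is the case for $\beta=1$. Then the following hold for both $F_\beta$ and $Z_\beta$.*

- *If $\alpha$ is not an integer, the first non-analytic term is $t^\alpha$, and $t^{\alpha+1}\log t$ also occurs.*
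- *If $\alpha$ is an integer, the first non-analytic term is $t^\alpha\log t$, and $t^{\alpha+1}\log^2t$ also occurs.*
- *The point $z=1$ is a branch point of infinite order.*

Call (2) *convergent* if it converges absolutely for some $0<t<1/e$, and hence for all smaller $t$. The substitution $t=-\log(1-\epsilon)$ and its inverse preserve this property, so one may equally well expand in $\epsilon=1-z$. Our main result is the following dichotomy.

**Theorem 2.** *If $s$ is rational, the expansions (2) of $F_\beta$ and $Z_\beta$ converge to these functions. If $s$ is irrational, both expansions diverge.*

No Diophantine condition appears. Because the exponents in (1) move with $t$, the divisors $\sin\pi(\alpha_k+\rho t)$ have exact zeros, and for irrational $s$ these accumulate at $t=0$. The main difficulty is to show that the functions $b_k$ do not cancel them.

Dahlqvist [1] gave numerical evidence for the leading term in the Corollary. He also proposed the ansatz
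$$
\sum_i c_i(1-z)^i+(1-z)^\alpha\sum_i d_i(1-z)^i,\tag{3}
$$
while cautioning that it might be incomplete. Following the inducing approach of refs. [2,3], Rugh [4] continued the determinant to $\mathbb C\setminus[1,\infty)$ and across the cut $(1,\infty)$, for the same range of $\beta$ as ours. His theorem does not describe the end point $z=1$. Artuso, Cvitanović and Tanner [5] showed that the form (3) is exact for a piecewise linear model. Operator renewal theory [6,7] gives the first terms of expansions as $z\to1$ inside the unit disc, and maps of finite smoothness are treated in ref. [8]. We know of no earlier exact formula at $z=1$ for the map $f$, and of no result on the convergence of (2).

We take from Rugh the use of a Laplace transform in the Fatou coordinate. The same coordinate is used for numerics in ref. [9], and related exponential sums along a single parabolic orbit are studied in ref. [10]. The quotients in (1) are compensators in the sense of Écalle and Roussarie [11].

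---

We begin with the complex dynamics. In the variable $y=2x\in[0,2]$ the left branch is $f_0(y)=y(1+y^s)$, and the inverse of the right branch is $g_1(y)=1+y/2$. Let $S=\{|\arg y|<\pi/s\}$, on the surface of the logarithm if necessary. The map $f_0$ has the simple critical point
$$
c=(1+s)^{-\gamma}e^{i\pi/s},
$$
and the points $c_j=f_0^j(c)$ move monotonically to $0$ along the ray $\arg y=\pi/s$.

In the variable $\eta=s\log y$, the map $f_0$ is $\eta\mapsto\eta+s\log(1+e^\eta)$. Its derivative has positive imaginary part on $0<\operatorname{Im}\eta<\pi$, so it is univalent there. The boundary values and symmetry then show that $f_0$ maps $S$ conformally onto the sector $|\arg y|<\pi+\pi/s$, slit along $(0,c_1]$ and $(0,\bar c_1]$. Let $g_0$ be the inverse map. The formula for $f_0$ gives
$$
|\arg g_0y|\le|\arg y|,\qquad |g_0y|\le\max(|y|,2^\gamma).
$$

Define a simply connected plane domain $U$ as follows.

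- For $s<2$, let $U=\{|\arg y|<\theta_0\}$, where $\pi/2<\theta_0<\min(\pi,\pi/s)$.
- For $s\ge2$, let $U$ be the union of $\{\operatorname{Re}y>0\}$ and $\{|y|<1,\ |\arg y|<2\pi/s\}$, with the two slits removed.

Then $g_0(U)\subset U$ and $g_1(\overline U)\subset U$. For $2\le s<4$ the second inclusion uses $\{|y-1|\le\frac12\}\subset S$.

A *word* $g$ is a composition of $|g|$ maps $g_0,g_1$. Words are univalent on $U$ and uniformly bounded on bounded subsets, so their derivatives are uniformly bounded on compact subsets. The intervals $g[0,2]$ shrink to points as $|g|\to\infty$. By Montel's theorem, locally uniformly in $U$,
$$
\operatorname{dist}(gy,[0,2])\to0\quad(|g|\to\infty),\qquad g_0^ny\to0\quad(n\to\infty).\tag{4}
$$
We write $L_g\varphi=(g')^\beta\,\varphi\circ g$, and $L_0,L_1$ for the operators of the two letters.

In the variable $w=1/(sy^s)$, the map $g_0$ becomes $G(w)=w+1-\rho/w+\cdots$, which is holomorphic at infinity. We use Écalle's theorem in the form proved in ref. [12], Theorems 1 and 2:

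*The equation $u\circ G=u+1$ has a solution*
$$
u=w+\rho\log w+Q(w),\qquad Q(w)=\int_0^\infty e^{-w\eta}\hat Q(\eta)\,d\eta\quad(\operatorname{Re}w\text{ large}),\tag{5}
$$
*where $\hat Q$ is holomorphic for $|\eta|<2\pi$ and along $\mathbb R_+$, and grows at most exponentially on $\mathbb R_+$. For each $\theta<\pi$, the function $u$ is univalent for $|\arg w|<\theta$ and $|w|$ large. There $Q=O(1/w)$, and the image contains a region of the same kind with any smaller angle.*

From now on we regard $u$ as a function of $y$. By (4), $G^n(w)\sim n$ for the points of $U$. Hence $u(y)=u(g_0^ny)-n$ extends $u$ to a univalent function on $U$, real and decreasing on $\mathbb R_+$. Put
$$
\psi_t=(-u')^\beta e^{tu},\qquad \chi_t=L_1\psi_t .
$$
Then $L_0\psi_t=e^t\psi_t$.

The maps $g_0^ng_1$ are uniformly bounded near $[0,2]$ and have derivative at most $1/2$ on $[0,2]$. So there are neighbourhoods $D\Subset D'$ of $[0,2]$, of the form $\{\operatorname{dist}(y,[0,2])<\text{const}\}$, such that all these maps send $D'$ into one compact subset of $D$. Let $\mathcal H$ be the space of square integrable holomorphic functions on $D$, and let
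$$
M(t)=\sum_{n\ge0}z^{n+1}L_1L_0^n .
$$
Since $(g_0^n)'(y)=u'(y)/u'(g_0^ny)=O(n^{-1-\gamma})$, this series converges in trace norm on $\mathcal H$ for $\operatorname{Re}t\ge0$. The trace formula $\operatorname{tr}L_g=g'(y_g)^\beta/(1-g'(y_g))$, with $y_g$ the fixed point of $g$, gives the standard identity [4,13]
$$
F_\beta(t)=\det(1-M(t)).
$$

---

We now isolate the singular part of $M(t)$. Let $\varphi\in\mathcal H$ have Taylor coefficients $\varphi_k$ at $0$, so that $|\varphi_k|\le C^{k+1}\|\varphi\|$. Define
$$
\tilde\varphi(u)=\Big(-\frac{dy}{du}\Big)^\beta\varphi(y)=\Big(\frac{du}{dw}\Big)^{-\beta}\sum_k\varphi_k\,(sw)^{-1-\alpha_k}.
$$
For a large real $u_0$, this function is holomorphic and $O(\|\varphi\|\,|u|^{-1-\alpha})$ in $|\arg(u-u_0)|\le2\pi/3$. By Laplace inversion,
$$
\tilde\varphi(u)=\int_0^\infty e^{-\xi u}\ell_\xi(\varphi)\,d\xi,\qquad
\ell_\xi(\varphi)=\frac1{2\pi i}\int e^{\xi u}\tilde\varphi(u)\,du .
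$$
The first formula holds for $\operatorname{Re}u>u_0$. The second integral runs along $\operatorname{Re}u=u_0$, or equivalently along the boundary of the sector. The functionals $\ell_\xi$ satisfy $\|\ell_\xi\|\le Ce^{u_0\xi}$.

**Lemma.** *For some $r>0$ and all $0<\xi<r$,*
$$
\ell_\xi(\varphi)=\sum_k\varphi_k\,\xi^{\alpha_k-\rho\xi}\,m_k(\xi),
$$
*where each $m_k$ is holomorphic and has no zeros in $|\xi|<r$, and $|m_k|\le C^{k+1}/\Gamma(1+\alpha_k)$.*

*Proof.* Take $r<1$ with $\rho r<\min(\alpha,1/4)$. Change variables to $w$ on the boundary of the sector, and then straighten the contour to a vertical line. By (5), the coefficient of $\varphi_k$ is
$$
\frac{s^{-1-\alpha_k}}{2\pi i}\int e^{\xi w}\,w^{-1-\alpha_k+\rho\xi}\,E(w,\xi)\,dw,\qquad E=e^{\xi Q(w)}\Big(\frac{du}{dw}\Big)^{1-\beta}.
$$
The function $E$ is a convergent power series in $Q$ and $du/dw-1$. These are the Laplace transforms of $\hat Q$ and $\rho-\eta\hat Q$. On the closed unit disc and on $\mathbb R_+$, a convolution of $n$ such factors is bounded by $C^n|\eta|^{n-1}e^{C|\eta|}/(n-1)!$. Therefore
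$$
E=1+\int_0^\infty e^{-w\eta}\hat E(\eta,\xi)\,d\eta,
$$
with $\hat E$ holomorphic and bounded for $|\eta|,|\xi|<1$.

The contour integral is thus the inverse Laplace transform of a product, evaluated at $\eta=\xi$. This gives the stated form, with
$$
m_k(\xi)=\frac{s^{-1-\alpha_k}}{\Gamma(1+\alpha_k-\rho\xi)}\Big(1+\xi\int_0^1(1-\theta)^{\alpha_k-\rho\xi}\hat E(\theta\xi,\xi)\,d\theta\Big).
$$
The bracket is $1+O(\xi)$ uniformly in $k$, so it has no zeros once $r$ is small. ∎

*Proof of Theorem 1.* For large $n$ we have $L_0^n\varphi=(-u')^\beta\tilde\varphi(u+n)$ on $g_1(D')$. Choose $N$ so large that this holds for $n\geq N$ and that $\operatorname{Re}u+N\ge u_0+1$ there. Summing a geometric series gives
$$
M(t)=\sum_{n<N}z^{n+1}L_1L_0^n+\int_0^\infty\frac{e^{-t-N(t+\xi)}}{1-e^{-t-\xi}}\;\chi_{-\xi}\otimes\ell_\xi\,d\xi ,\tag{6}
$$
where $\chi\otimes\ell$ is the rank one operator $\varphi\mapsto\ell(\varphi)\chi$. This recovers Rugh's continuation to $z\notin[1,\infty)$.

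For small $t$ the only singularity of the integrand is the simple pole $\xi=-t$. Hence
$$
M(t)=H(t)+e^{-t}\chi_t\otimes\int_0^r\frac{\ell_\xi\,d\xi}{t+\xi},
$$
where $H$ is a holomorphic family of trace class operators in $|t|<r$.

The adjugate $\operatorname{adj}(1-K)=\det(1-K)(1-K)^{-1}$ is an entire function of the trace class operator $K$. It satisfies
$$
\det(1-K-\chi\otimes\ell)=\det(1-K)-\ell\big(\operatorname{adj}(1-K)\chi\big),\qquad
\operatorname{adj}(1-K-\chi\otimes\ell)\chi=\operatorname{adj}(1-K)\chi .
$$
By the second identity, the vector
$$
v_t=\operatorname{adj}(1-M(t))\chi_t
$$
is holomorphic in the full disc $|t|<r$, as well as for $\operatorname{Re}t>0$. By the first,
$$
F_\beta(t)=\det(1-H(t))-\int_0^r\frac{\ell_\xi(e^{-t}v_t)}{t+\xi}\,d\xi .
$$

Let $v_{t,k}$ be the Taylor coefficients of $v_t$ at $y=0$, and put
$$
b_k(t)=e^{-t}\,v_{t,k}\,m_k(-t).\tag{7}
$$
Fix $r'<r$. Truncating the integral at $r'$, and replacing $e^{-t}v_t$ by $e^\xi v_{-\xi}$, changes it by a function holomorphic in $|t|<r'$. So, up to such a function,
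$$
F_\beta(t)=-\int_0^{r'}\frac{\Delta(\xi)}{t+\xi}\,d\xi,\qquad \Delta(\xi)=\sum_k\xi^{\alpha_k-\rho\xi}\,b_k(-\xi).\tag{8}
$$

Let $\Phi=F_\beta-A$ denote the proposed singular part, that is, $\pi$ times the series in (1). With $x=\alpha_k-\nu_k+\rho t$ we have $|x|\le3/4$, and the $k$th term of $\Phi$ equals
$$
(-1)^{\nu_k}\,b_k(t)\,t^{\nu_k}\,\frac{\pi x}{\sin\pi x}\,\log t\int_0^1t^{\theta x}\,d\theta .
$$
It is therefore holomorphic on the logarithmic surface over $0<|t|\le r'$. In any sector it is
$$
O\big(C^k\,|t|^{\alpha_k-1/2}\,|\log t|\,/\,\Gamma(1+\alpha_k)\big).\tag{9}
$$
So the series converges, and $\Phi=o(1/|t|)$. Termwise, $\Phi(\xi e^{i\pi})-\Phi(\xi e^{-i\pi})=2\pi i\Delta(\xi)$. Cauchy's formula for the disc $|t|<r'$, slit along the negative axis, now shows that $\Phi$ also equals the right side of (8) up to a holomorphic function. This proves (1), with $r'$ renamed $r$.

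For $\beta=1$, $M(0)$ is the Perron–Frobenius operator of the induced map, which is uniformly expanding with full analytic branches. It preserves integrals over $[0,2]$. It has $1$ as an algebraically simple eigenvalue, with a positive eigenfunction $h$ of integral one [14]. Hence
$$
\operatorname{adj}(1-M(0))\varphi=\kappa\,h\int_0^2\varphi ,\qquad\kappa\ne0 .
$$
Since $\int_0^2\chi_0=u(1)-u(2)=1$, we get $v_0=\kappa h$, and so $b_0(0)\ne0$. For general $\beta$ we have $b_0(0)=s^{-1-\alpha}v_0(0)/\Gamma(1+\alpha)$. This is analytic in $\beta$, so its zeros are discrete.

Finally, showing the weight as a subscript, $|M_{\beta+1}(0)\varphi|\le2^{-\beta}M_1(0)|\varphi|$ on $[0,2]$. Integrating shows that $1$ is not an eigenvalue of $M_{\beta+1}(0)$. Thus $F_{\beta+1}(0)\ne0$. ∎

---

We turn to the expansion (2). Put
$$
B_k(t)=\frac{\pi\,b_k(t)}{\sin\pi(\alpha_k+\rho t)} .
$$
This function has a pole at $0$ only if $\alpha_k$ is an integer, and the pole is then simple. By (9) we may expand (1) term by term. The asymptotic series of $F_\beta$ is
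$$
\hat A+e^{\rho t\log t}\hat B,\qquad \hat A=A-\sum_kt^{\nu_k}B_k,\qquad \hat B=\sum_kt^{\alpha_k}B_k ,\tag{10}
$$
where each $B_k$ is replaced by its Laurent series at $0$. The series $\hat A$ contains only non-negative integer powers, and $\hat B$ contains no logarithms.

We mark the corresponding objects for $\beta+1$ by a star. Note that $\alpha_k^*=\alpha_{k+1}+1$. Since $F_{\beta+1}(0)\ne0$, the asymptotic series of $Z_\beta$ is the quotient of the two series (10).

*Proof of the Corollary.* If $\alpha$ is not an integer, the term $k=0$ contributes $B_0(0)(t^\alpha+\rho\,t^{\alpha+1}\log t)$. If $\alpha$ is an integer, it contributes $(-1)^\alpha b_0(0)(t^\alpha\log t+\frac\rho2t^{\alpha+1}\log^2t)$. No other $k$ produces these monomials.

Since $F_{\beta+1}$ is a polynomial plus $o(t^{\alpha+1})$, the same terms appear in $Z_\beta$, divided by $F_{\beta+1}(0)$. At a branch point of finite order $N$, either function would be bounded and holomorphic in $t^{1/N}$, and its expansion would contain no logarithms. ∎

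Theorem 2 rests on the following statement, which we prove after deducing the theorem.

**Proposition.** *If $s$ is irrational and $0<\epsilon<r$, then infinitely many of the functions $B_k$ have a pole in $(0,\epsilon)$.*

*Proof of Theorem 2.* Let $s$ be rational. Then $\alpha_k$ takes finitely many values modulo $1$. So on one disc, independent of $k$, all the functions $tB_k$ are holomorphic and bounded by $C^{k+1}/\Gamma(1+\alpha_k)$. Hence (10) converges absolutely for small $t$, with sum $F_\beta$. The quotient by the series for $F_{\beta+1}$ converges by a geometric series.

Let $s$ be irrational, so that the $\alpha_k$ are distinct modulo $1$. For non-integer $\alpha_k$, the terms of (10) without logarithms and with exponents in $\alpha_k+\mathbb Z$ are exactly $t^{\alpha_k}B_k(t)$. Convergence of (10) would make all these $B_k$ holomorphic in one disc. This contradicts the Proposition.

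For $Z_\beta$, first note that $b_0\not\equiv0$. Indeed, for large real $t$,
$$
v_t(0)=F_\beta(t)\sum_j(M(t)^j\chi_t)(0)>0 ,
$$
and $v_t(0)$ is holomorphic on a connected set containing $0$ and $\mathbb R_+$. In the same way $b_0^*\not\equiv0$.

Now expand in $\tau=\rho t\log t$:
$$
\frac{\hat A+\hat Be^\tau}{\hat A^*+\hat B^*e^\tau}=Y_0+Y_1\tau+Y_2\tau^2+\cdots,
$$
$$
Y_1=\frac{\hat B\hat A^*-\hat A\hat B^*}{(\hat A^*+\hat B^*)^2},\qquad
Y_2=Y_1\Big(\frac12-\frac{\hat B^*}{\hat A^*+\hat B^*}\Big).
$$
The terms of $\hat B\hat A^*-\hat A\hat B^*$ with exponents in $\alpha+\mathbb Z$ are $t^\alpha B_0\hat A^*$. Since $\hat A^*(0)=F_{\beta+1}(0)\neq0$, it follows that $Y_1\ne0$.

Consider the series $\sum c_at^a$ whose real exponents tend to $+\infty$ and which converge absolutely for small $t$. They form a field: to invert one, factor out its leading term and use a geometric series. If the expansion of $Z_\beta$ converged, then $Y_1$ and $Y_2$ would lie in this field, and hence so would $\hat B^*/\hat A^*$.

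Separating the exponents modulo $1$, all the Laurent series $B_k^*/\hat A^*$ would then converge in one punctured disc. The identity
$$
B_k^*=B_0^*\,\frac{B_k^*/\hat A^*}{B_0^*/\hat A^*}
$$
would give a smaller punctured disc, independent of $k$, in which no $B_k^*$ has a pole. This contradicts the Proposition for $\beta+1$. ∎

---

*Proof of the Proposition.* Choose a compact interval $I\subset(0,\epsilon)$ on which $F_\beta\ne0$. Call $k$ *resonant* if $\alpha_k+\rho t_k\in\mathbb Z$ for some $t_k\in I$. This $t_k$ is unique because $\rho r<1$, and there are infinitely many resonant $k$ because $\gamma$ is irrational. By (7) and the Lemma, we must show that $v_{t_k,k}\ne0$ for infinitely many of them.

For $\operatorname{Re}t>0$ and $y$ near $[1,2]$, define
$$
V_t=F_\beta(t)\psi_t+\sum_{n\ge0}z^{n+1}L_0^nv_t .\tag{11}
$$
The identity $(1-M(t))v_t=F_\beta(t)\chi_t$ says that $v_t=L_1V_t$. Thus $2^{\beta+k}v_{t,k}$ is the coefficient $[(y-1)^k]V_t$ of $V_t$ at $y=1$. Also, for every $m\ge1$,
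$$
V_t=z^mL_0^mV_t+\sum_{n<m}z^{n+1}L_0^nv_t .\tag{12}
$$

Let $\mathcal W$ consist of the identity and the words whose outermost letter is $g_1$. Let $N_1(g)$ be the number of letters $g_1$ in $g$. Substituting $v_t=L_1V_t$ repeatedly in (11) gives
$$
V_t=F_\beta(t)\sum_{g\in\mathcal W,\;N_1(g)<J}z^{|g|}L_g\psi_t+\sum_{N_1(g)=J-1}z^{|g|+1}L_gv_t .
$$
For fixed $J$, each sum has polynomially many words of each length. Given a compact subset of $U$, (4) shows that the words in the second sum map it into a compact subset of $D$ when $J$ is large. Hence $V_t(y)$ extends holomorphically to $\{\operatorname{Re}t>0\}\times U$, and $v_t=L_1V_t$ extends to a neighbourhood of $\overline U$. For real $t>\log2$ we may let $J\to\infty$, and we obtain
$$
V_t(y)=F_\beta(t)\sum_{g\in\mathcal W}\big(-(u\circ g)'(y)\big)^\beta\,e^{t(u(gy)-|g|)} .\tag{13}
$$
The singularity of $V_t$ nearest to $1$ depends on $s$, so there are two cases. All estimates below are uniform for $t\in I$.

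*The case $s<2$.* The disc $|y-1|<1$ lies in a proper subsector of $U$. On it $|(g_0^n)'(y)|\le C/|y|$, by Cauchy's estimate. So the sum in (11) is $O(|y|^{-\beta})$, and its Taylor coefficients at $1$ are $O(k^\beta)$. On the same disc, (5) gives
$$
\psi_t(y)=s^{-\rho t}\,y^{-\beta(1+s)-\rho st}\,e^{ty^{-s}/s}\,\big(1+O(|y|^s)\big).
$$

Apply Cauchy's formula on the circle $y=1-(1-\delta)e^{i\theta}$, where $k=t(1-\delta)\delta^{-1-s}$, and put $\theta=\delta^{1+s/2}\sigma$. For bounded $\sigma$,
$$
\psi_t(y)e^{-ik\theta}/\psi_t(\delta)\to e^{-t(1+s)\sigma^2/2}\qquad(k\to\infty).
$$
Since $|y|^2=\delta^2+4(1-\delta)\sin^2(\theta/2)$, this quotient is bounded on the whole circle by $C\exp(-\min(\sigma^2,\delta^{-s})/C)$. Hence
$$
(-1)^k\,[(y-1)^k]\psi_t\sim\frac{\psi_t(\delta)\,(1-\delta)^{-k}\,\delta^{1+s/2}}{\sqrt{2\pi t(1+s)}} .
$$
This grows faster than any power of $k$. As $F_\beta\ne0$ on $I$, we conclude that $v_{t,k}\ne0$ for all large $k$ and all $t\in I$.

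*The case $s>2$.* Here the nearest singularities lie on the critical orbit, and the coefficients oscillate. We first note that
$$
y\in U,\quad |y|\le1,\quad |\arg y|\le\pi/s\quad\Longrightarrow\quad|g_0y|<1 .\tag{14}
$$
To see this, put $Y=(g_0y)^s$ and suppose $|Y|\ge1$. Then $|\arg(1+Y)|\ge\frac12|\arg Y|$, so $\pi\ge s|\arg y|\ge(1+s/2)|\arg Y|$. Hence $|\arg Y|<\pi/2$ and $|y|=|g_0y||1+Y|>1$, a contradiction.

Let $R=\min_{j\ge1}|c_j-1|<1$. The minimum is attained on a set $\mathcal J$ of one or two indices. We claim that $V_t$ continues holomorphically to the closed disc $|y-1|\le R$, except at the points $c_j,\bar c_j$ with $j\in\mathcal J$.

Let $y_*=\cos(\pi/s)e^{i\pi/s}$ be the point of the ray $\arg y=\pi/s$ nearest to $1$. If $|y_*|\ge|c_1|$, the disc minus $\{c_1,\bar c_1\}$ lies in $U$, and the claim holds.

Otherwise $|c_{m+1}|\le|y_*|<|c_m|$ for some $m\ge1$. The part of the disc on or beyond the ray then lies within distance
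$$
\min_j|c_j-y_*|\le\min\big(|c_m|-|y_*|,\ |y_*|/2s\big)
$$
of $y_*$. Here we used $|c_m-c_{m+1}|=|c_m|^{1+s}\le|c_{m+1}|/s$. That part is therefore contained in $P=\{|y|<1,\ 0<\arg y<2\pi/s\}$, where $v_t$ is holomorphic.

By (14) and Schwarz reflection in the ray, the maps $g_0^n$ with $n\le m$ continue from $P\cap S$, through the segment $(c_{m+1},c_m)$, to the other half of $P$. The continuations are univalent and take values in $P$. The map $g_0^m$ sends this segment to $(c_1,c)$, so its values lie in $U$. Thus (12) continues $V_t$ as claimed. The lower half of the disc is symmetric.

Near $c_j$ use (12) with $m=j$. The sum over $n<j$ is holomorphic at $c_j$. The function $g_0^j-c$ is a convergent series in $(c_j-y)^{1/2}$ with nonzero linear term. So, up to a holomorphic function, $V_t$ is a nonzero constant times
$$
e^{-jt}\,V_t(c)\,(c_j-y)^{-\beta/2}+O\big(|c_j-y|^{(1-\beta)/2}\big)
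$$
in a slit neighbourhood of $c_j$.

We apply the transfer theorem [15]. It concerns a function holomorphic slightly beyond its disc of convergence, apart from wedges at finitely many boundary points. It states that an error $O(|y-y_0|^{-a})$ at such a point contributes $O(R^{-k}k^{a-1})$ to the coefficients. With $\omega_j=R/(c_j-1)$, and constants $K_j\ne0$ independent of $t$, we get
$$
R^kk^{1-\beta/2}\,[(y-1)^k]V_t=\sum_{j\in\mathcal J}e^{-jt}\big(K_jV_t(c)\,\omega_j^k+\bar K_jV_t(\bar c)\,\bar\omega_j^k\big)+O(k^{-1/2}).\tag{15}
$$
Write the sum as $\sum_\mu X_\mu(t)\lambda_\mu^k$. The $\lambda_\mu$ are distinct points of the unit circle, and we let $X_1$ be a term containing $V_t(c)$.

Suppose that (15) vanishes at $t=t_k$ for all large resonant $k$. Multiply by $\Psi(t_k)\lambda_1^{-k}$, where $\Psi$ is continuous and supported inside $I$, and average over $k$, counting non-resonant $k$ as zero. The factor $\Psi(t_k)X_\mu(t_k)$ is a continuous function of $k\gamma$ modulo $1$. By Weyl's theorem, the term $\mu$ has mean zero unless $\lambda_\mu/\lambda_1=e^{2\pi in_\mu\gamma}$ for an integer $n_\mu$. For the remaining terms use $k\gamma\equiv-\alpha-\rho t_k$ modulo $1$. Since $\Psi$ is arbitrary,
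$$
{\sum_\mu}'\,X_\mu(t)\,e^{-2\pi in_\mu(\alpha+\rho t)}=0\tag{16}
$$
on $I$, and hence for all $t>0$. The primed sum runs over those remaining terms. It includes $\mu=1$, and the integers $n_\mu$ are distinct.

Insert (13) in (16) and divide by $F_\beta(t)$, for large $t$. The result is an absolutely convergent Dirichlet series that vanishes identically. Its exponents are the numbers
$$
e_g=u(gc)-|g|\qquad(g\in\mathcal W)
$$
or their conjugates, shifted by $-j-2\pi i\rho n_\mu$. Only finitely many lie to the right of any vertical line, so the total coefficient of each exponent must be zero.

By (4), $\operatorname{Im}e_g\to0$ as $|g|\to\infty$. Far to the left, therefore, exponents belonging to different $\mu$ cannot coincide. Every coefficient in (13) is nonzero. So for every long word $g\in\mathcal W$ there must be another word $\tilde g\in\mathcal W$ with $e_{\tilde g}=e_g$.

We show that this fails for $g=g_1g_0^n$ when $n$ is large. We use three facts.

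- Every image of $c$ under a word has modulus less than $2$ and lies in $\overline S$. It has real part greater than $1$ if the outermost letter is $g_1$.
- By (14), $|g_0^ic|<1$ for all $i\geq0$.
- The points $g_0^nc$ tend to $0$ tangentially to $\mathbb R_+$, because $G^n(w)\sim n$. Hence $x_n=gc$ tends to $1$, and $|f_0(x_n)|>2$ for large $n$.

Let $e_{\tilde g}=e_g$ and put $d=|\tilde g|-|g|$. The univalence of $u$ and the equation $u\circ g_0=u+1$ leave three possibilities.

1. If $d<0$, then $x_n=g_0^{|d|}\tilde gc$. So $f_0(x_n)$ is an image of $c$ under a word, which is impossible since $|f_0(x_n)|>2$.
2. If $d>0$, then $\tilde gc=g_0^dx_n$. Since $g_0(1)<1$, this point has modulus less than $1$ by (14). But $\operatorname{Re}\tilde gc>1$.
3. If $d=0$ and $\tilde g\ne g$, then $\tilde gc=gc$. Cancelling the common outer letters gives $g_0^ic=g_1\hat gc$ for some $i$ and some word $\hat g$. The left side has modulus less than $1$, and the right side has real part greater than $1$.

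So (16) is impossible, and $v_{t_k,k}\neq0$ for infinitely many resonant $k$. ∎

---

What does this mean for cycle expansions? Let $\beta=1$. By (6), $\tilde F$ is holomorphic in the cut plane, so the transfer theorem applied to (1) gives
$$
[z^n]\tilde F\sim-v_0(0)\,(sn)^{-1-1/s},\qquad v_0(0)=\kappa h(0).
$$
The cycles $\overline{0^n1}$ alone would give $\chi_0(0)$ in place of $v_0(0)$. This explains why the fundamental cycles in ref. [1] gave the right slope but not the right prefactor.

The consequences for resummation are more substantial. By the Corollary, the ansatz (3) is not even an asymptotic expansion when $b_0(0)\ne0$, and neither is its analogue with a single logarithm for integer $\alpha$. The missing terms come from the factor $t^{\rho t}$ and from the higher exponents $\alpha_k$.

For rational $s$, including the test value $s=0.7$ of ref. [1], adding all these terms yields a convergent series. For irrational $s$ the completed series diverges. One obtains a convergent representation by keeping the terms grouped as in (1), where the poles cancel in pairs and the amplitudes $b_k$ decay factorially. We have not addressed how fast those amplitudes can be recovered from finitely many periodic orbits.

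&nbsp;
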